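\documentclass[aps,pre,amsmath,amssymb,preprint]{revtex4}

\begin{document}

\title{Exact exponent of the stationary distribution above the pitchfork
threshold of a stochastic equation with delayed feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the cubic Langevin equation with multiplicative white noise and
positive delayed feedback. We prove that above threshold the stationary
distribution is a pure power law at small $x$, $p(x)\sim x^{\alpha}$, and we
determine $\alpha$ for every delay time, noise intensity and distance to
threshold. The exponent follows from a closed quadratic integral equation for
the Laplace transform of the distribution of $x(t-\tau)/x(t)$ at small $x(t)$.
The equation is solved by an explicit recursion. It also gives the growth rates
of the moments of all real orders of the linearized equation, and a closed
expression for the slope of $\alpha$ at threshold. The known linear formula for
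$\alpha$ is recovered near threshold at weak noise, and is shown to fail far
from threshold.
\end{abstract}

\maketitle

We calculate the power law that governs the stationary distribution of a
nonlinear Langevin equation with positive delayed feedback. Neither the delay
nor the noise is assumed to be small. The calculation rests on an exact equation
for a function of a single variable, which replaces the approximate closures of
the Fokker-Planck hierarchy used so far.

Delay and noise occur together in models of physiological control and of gene
regulation \cite{MN,Bratsun}. Such models are difficult because the equation for
the one time distribution contains the two time distribution, whose equation
contains the three time distribution, and so on. This hierarchy is usually
truncated by assuming a short delay \cite{GLL}. Even for linear equations with
multiplicative noise, exact results mostly concern the first two moments
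\cite{MN,LM,AMR}. The Lyapunov exponent has been studied through existence
theorems and bounds \cite{MS,JK}.

The model that we consider is
\begin{equation}
\dot x=ax(t)+bx(t-\tau)-x^{3}(t)+\xi(t)x(t),
\label{model}
\end{equation}
in the Stratonovich interpretation. Here $\xi$ is a centered Gaussian noise with
$\langle\xi(t)\xi(t')\rangle=2D\delta(t-t')$, $D>0$, and the initial function is
continuous. Rescaling $t$ and $x$ replaces $(a,b,D,\tau)$ by
$(a\tau,b\tau,D\tau,1)$, so we set $\tau=1$. We also write $c=2D$.

Two limits are well understood. Without noise, $x=0$ undergoes a pitchfork
bifurcation at $a=-b$ if $b>-1$, and a Hopf bifurcation if $b<-1$. Without
feedback the threshold is $a=0$, and above it
$p(x)\propto x^{a/D-1}e^{-x^{2}/2D}$ \cite{GS}.

With both noise and feedback, L\'epine and Vi\~nals \cite{LV} found numerically
that $p(x)\sim x^{\alpha}$ at small $x$, with $\alpha=-1$ at threshold. An
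empirical form of $\langle x(t-1)|x(t)\rangle$ led them to
\begin{equation}
D(\alpha+1)\approx a+b(1+a+b+D).
\label{empirical}
\end{equation}
This expression was later obtained from a small delay approximation \cite{GLV},
and further expansions for small delay or weak noise were given in
\cite{GDV,LN}. For a related class of equations, van den Bosch and Stavroulakis
\cite{BS} recently proved persistence when the Lyapunov exponent is positive.
Their explicit estimate controls negative moments of order less than $(a+b)/D$.
To our knowledge the power law has not been proved, nor its exponent determined.
We do both for all $b>0$, which is assumed from now on.

Our results involve one special function, the Laplace transform of a lognormal
distribution, and its logarithmic derivative. For $\gamma\ge0$ let
\begin{equation}
Z(\gamma)=\int_{-\infty}^{\infty}\frac{du}{\sqrt{2\pi c}}
\exp\left[-\frac{(u-a)^{2}}{2c}-\frac{\gamma e^{-u}}{c}\right],\qquad
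\lambda(\gamma)=a-c\gamma\frac{Z'(\gamma)}{Z(\gamma)},
\label{Z}
\end{equation}
and put $\lambda=\lambda(b)$. For $w\ge0$ define $\gamma_{-}\le\gamma_{+}$ by
\begin{equation}
\gamma_{-}\gamma_{+}=b\gamma,\qquad \gamma_{-}+\gamma_{+}=b+\gamma+cw .
\label{roots}
\end{equation}
The closed equation, for an unknown function $\rho_{s}(\gamma)$ and $s>0$, is
\begin{equation}
\frac{1}{\Gamma(s)}\int_{0}^{\infty}dw\,w^{s-1}
\rho_{s}(\gamma_{-})\,\rho_{s}(\gamma_{+})=\rho_{s}(b)\,Z(\gamma).
\label{main}
\end{equation}
It can also be written as
\begin{equation}
\rho_{s}(\gamma)=Z(\gamma)-\frac{s}{\Gamma(1+s)}\int_{0}^{\infty}dw\,w^{s-1}
\left[\frac{\rho_{s}(\gamma_{-})\rho_{s}(\gamma_{+})}{\rho_{s}(b)}
-e^{-w}\rho_{s}(\gamma)\right].
\label{rec}
\end{equation}
Because of the prefactor $s$, Eq.~(\ref{rec}) gives each coefficient of
$\rho_{s}=\sum_{n}\rho^{(n)}s^{n}$ as an integral of the preceding ones, starting
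from
\begin{equation}
\rho^{(0)}=Z,\qquad
\rho^{(1)}(\gamma)=-\int_{0}^{\infty}\frac{dw}{w}
\left[\frac{Z(\gamma_{-})Z(\gamma_{+})}{Z(b)}-e^{-w}Z(\gamma)\right].
\label{first}
\end{equation}
We prove three statements.

(I) {\em The series converges for small $|s|$ and continues analytically along
the whole real axis, where}
\begin{equation}
\rho_{s}(\gamma)=\lim_{\delta\downarrow0}\sum_{n\ge0}
\frac{\rho^{(n)}(\gamma)\,s^{n}}{\Gamma(1+n\delta)}>0 .
\label{ML}
\end{equation}
{\em It satisfies Eq.~(\ref{main}) for all $s>0$ and $\gamma\ge0$. For the
linearization of Eq.~(\ref{model}), any positive initial function and any real
$s$,}
\begin{equation}
\Omega(s)\equiv\lim_{t\to\infty}\frac1t\ln\langle x(t)^{-s}\rangle
=\ln\rho_{s}(0).
\label{Omega}
\end{equation}

(II) {\em If $\lambda<0$, every solution of Eq.~(\ref{model}) tends to zero in
probability. If $\lambda>0$, there is exactly one stationary state with $x>0$,
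and it is reached from every positive initial function. Every stationary state is
a mixture of this one, its mirror image and $x=0$. Its density satisfies}
\begin{equation}
\lim_{x\downarrow0}x^{-\alpha}p(x)\in(0,\infty),\qquad \alpha=\kappa-1,
\label{tail}
\end{equation}
{\em where $\kappa$ is the unique positive root of $\rho_{\kappa}(0)=1$. In this
state the ratio $\eta=x(t-1)/x(t)$ obeys, as $\epsilon\downarrow0$ and for
$w\ge0$,}
\begin{equation}
\langle e^{-w\eta}\,|\,x(t)\le\epsilon\rangle\to
\frac{\rho_{\kappa}(b+cw)}{\rho_{\kappa}(b)},\qquad
\langle\eta\,|\,x(t)\le\epsilon\rangle\to\frac{D\kappa-a}{b}.
\label{cond}
\end{equation}

(III) {\em One has $\Omega(s)=-\lambda s+\Sigma s^{2}/2+O(s^{3})$, with}
\begin{equation}
\Sigma=\int_{0}^{\infty}dq\,\coth\frac q2\;
\frac{Z(be^{q})Z(be^{-q})}{Z(b)^{2}}
\left[\lambda(be^{q})+\lambda(be^{-q})-2\lambda(b)\right]>0 .
\label{Sigma}
\end{equation}
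{\em As a function of $a$, $\lambda$ is increasing and has a single zero $a_{c}$.
The exponent is analytic in $a$ for $a\ge a_{c}$, and}
\begin{equation}
\alpha=-1+\frac{V}{D\Sigma}\,(a-a_{c})+O\big((a-a_{c})^{2}\big).
\label{slope}
\end{equation}
{\em Here $V$ is the variance of $u$ under the normalized integrand of $Z(b)$,
and $V$ and $\Sigma$ are evaluated at $a_{c}$.}

The method borrows from the theory of integrable systems. Cut into delay
intervals, the linearized equation is the O'Connell-Yor polymer \cite{OY} with a
helical boundary condition. The operators $R_{\gamma}$ introduced below are
modeled on the Baxter operators of Pasquier and Gaudin \cite{PG}, and
Eq.~(\ref{main}) plays the part of a quantum Wronskian relation \cite{BLZ}. Its
closest predecessors are the equations obtained by the replica method for a
continuum polymer on a ring \cite{BD} and on an interval \cite{BL}. The change of
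variables that we use extends one of Donati-Martin, Matsumoto and Yor \cite{DMY};
see also \cite{Hariya,CGS}. The principle that a zero of the moment growth rate
fixes a power law is known in finite dimension \cite{Kesten,Goldie,BaxS}, and our
proof of (II) follows the implicit renewal idea of \cite{Goldie}.

We begin by constructing the operators. The state at time $t$ is the segment
$X_{t}(r)=x(t-1+r)$, $0\le r\le1$. Let $\mathcal C$ be the set of strictly
positive continuous functions on $[0,1]$, and $\|\cdot\|$ the maximum norm. On a
path denoted by a lower case letter, and on $L,A,B$ below, the subscripts $0$ and
$1$ indicate the values at $r=0$ and $r=1$. Let $P$ be the law of
$h(r)=ar+\int_{0}^{r}\xi$. All moments of $e^{\|h\|}$ are finite. The letter $C$
stands for constants that may change from line to line. For $\phi\in\mathcal C$
and $\gamma\ge0$ define
\begin{gather}
T_{\gamma,h}\phi(r)=e^{h(r)}\left[\phi_{1}+b\int_{0}^{r}\phi e^{-h}
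+\gamma\int_{r}^{1}\phi e^{-h}\right],\\
m_{\gamma}(dh)=\exp(-\gamma e^{-h_{1}}/c)\,P(dh),\qquad
R_{\gamma}f(\phi)=\int f(T_{\gamma,h}\phi)\,m_{\gamma}(dh).
\end{gather}
The total mass of $m_{\gamma}$ is $Z(\gamma)$. Two values of $\gamma$ are
special. The operator $R_{0}$ is the transition operator of the linearized
equation over one delay time. At $\gamma=b$ the map has rank one,
\begin{equation}
T_{b,h}\phi=\ell_{h}(\phi)\,e^{h},\qquad
\ell_{h}(\phi)=\phi_{1}+b\int_{0}^{1}\phi e^{-h}.
\end{equation}
We write $\ell$ for $\ell_{h}$ at $h=0$, so that $|\ln(\ell_{h}/\ell)|\le\|h\|$.

We need two identities between these operators, and both come from one change of
variables. Fix a real number $g_{0}$ and a continuous function $j\ge0$. Given two
paths $(k,\tilde k)$, define $g$, starting from $g_{0}$, and $(h,\tilde h)$ by
\begin{equation}
\dot g=(\dot k-\dot{\tilde k})g+je^{-\tilde k}-g^{2},\qquad
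L(r)=\int_{0}^{r}g,\qquad h=k-L,\qquad \tilde h=\tilde k+L .
\label{ric}
\end{equation}
In terms of $(h,\tilde h)$ the equation reads
\begin{equation}
\dot g=(\dot h-\dot{\tilde h})g+je^{L-\tilde h}+g^{2}.
\label{ric2}
\end{equation}
An integrating factor turns each of these into an ordinary differential system
for every continuous path. Hence $(k,\tilde k)\mapsto(h,\tilde h)$ is a non
anticipating bijection between the sets on which Eqs.~(\ref{ric}) and
(\ref{ric2}) have finite solutions on $[0,1]$. Apply Girsanov's theorem up to the
time at which $|g|$ reaches $n$, and let $n\to\infty$. On these sets the density
is $\exp\{c^{-1}[\int g\,d(k-\tilde k)-\int g^{2}]\}$, with an It\^o integral.
The It\^o form of Eq.~(\ref{ric}) has the additional drift $cg$. Therefore
\begin{equation}
P(dh)P(d\tilde h)=e^{-L_{1}}\exp\left[\frac1c\left(g_{1}-g_{0}
-\int_{0}^{1}je^{-\tilde k}\right)\right]P(dk)P(d\tilde k).
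\label{gir}
\end{equation}
We only use Eq.~(\ref{gir}) with nonrandom $g_{0}$ and $j$, and integrate over
these parameters afterwards.

The first identity is the commutation relation
\begin{equation}
R_{\gamma}R_{b}=R_{b}R_{\gamma},\qquad\gamma\ge0 .
\label{comm}
\end{equation}
To prove it take $j=0$, and put $A(r)=\int_{0}^{r}e^{k-\tilde k}$ and
$B(r)=\int_{0}^{r}e^{h-\tilde h}$. Then $e^{L}=1+g_{0}A$ and $e^{-L}=1-g_{0}B$.
Replace the variable $g_{0}$ by $\gamma=(b-g_{0}e^{k_{1}})e^{-L_{1}}$, and keep
only the region $\gamma>0$. Equivalently,
\begin{equation}
b-\gamma=g_{0}N,\qquad N=e^{k_{1}}+\gamma A_{1}=e^{h_{1}}+bB_{1}.
\end{equation}
With either pair of paths fixed, each $\gamma>0$ corresponds to one $g_{0}$. The
solution $g$ is then finite, because $1+g_{0}A_{1}=(e^{k_{1}}+bA_{1})/N$ and
$1-g_{0}B_{1}=(e^{h_{1}}+\gamma B_{1})/N$ are positive. The Jacobian
$|\partial\gamma/\partial g_{0}|$ equals $N$ at fixed $(h,\tilde h)$, and
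$Ne^{-L_{1}}$ at fixed $(k,\tilde k)$. Moreover
$\gamma e^{-h_{1}}=be^{-k_{1}}-g_{0}$ and
$be^{-\tilde h_{1}}=\gamma e^{-\tilde k_{1}}+g_{1}$. Multiplying
Eq.~(\ref{gir}) by $N\,dg_{0}$, we thus find
\begin{equation}
d\gamma\,m_{\gamma}(dh)\,m_{b}(d\tilde h)
=d\gamma\,m_{b}(dk)\,m_{\gamma}(d\tilde k).
\end{equation}
The corresponding maps also agree. Indeed, by direct substitution,
\begin{align}
T_{\gamma,\tilde k}T_{b,k}\phi
&=\ell_{k}(\phi)\,e^{\tilde k}\,[N+(b-\gamma)A]=N\ell_{k}(\phi)\,e^{\tilde h},\\
T_{b,\tilde h}T_{\gamma,h}\phi
&=e^{\tilde h}\left\{N\phi_{1}+b\int_{0}^{1}\phi e^{-h}[N-(b-\gamma)B]\right\}
=N\ell_{k}(\phi)\,e^{\tilde h}.
\end{align}
So $R_{\gamma}R_{b}f(\phi)=R_{b}R_{\gamma}f(\phi)$ for almost every $\gamma$. For
bounded continuous $f$ both sides are continuous in $\gamma\ge0$. Hence the two
kernels coincide for every $\gamma\ge0$.

The second identity concerns the product $R_{\gamma_{-}}R_{\gamma_{+}}$.
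Equation (\ref{roots}) maps the quadrant $\gamma,w>0$ one to one onto
$0<\gamma_{-}<b<\gamma_{+}$, and $(b-\gamma_{-})(\gamma_{+}-b)=bcw$. Fix
$\phi\in\mathcal C$ and set
\begin{equation}
y=\frac{T_{\gamma_{-},h}\phi}{b-\gamma_{-}}
=e^{h}\Big(y_{0}+\int_{0}^{r}\phi e^{-h}\Big),\qquad
z=\frac{T_{\gamma_{+},\tilde h}\,y}{\gamma_{+}-b}
=e^{\tilde h}\Big(z_{0}-\int_{0}^{r}ye^{-\tilde h}\Big).
\end{equation}
Let $g=y/z$, $L(r)=\int_{0}^{r}g$ and $M=\int_{0}^{1}\phi/y$. We make three
successive changes of variables.

First, at fixed $(h,\tilde h)$, we replace $(\gamma,w)$ by $(y_{0},z_{0})$. The
new range is defined by $y_{0}>\phi_{1}/b$ and $z>0$ on $[0,1]$, and
\begin{equation}
\gamma_{-}=(b-\phi_{1}/y_{0})\,e^{-M},\qquad
\gamma_{+}=(b+y_{1}/z_{0})\,e^{L_{1}}.
\label{gpm}
\end{equation}
The Jacobian matrix is triangular, with
$y_{0}\,\partial\gamma_{-}/\partial y_{0}=(b-\gamma_{-})e^{-M}$ and
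$z_{0}\,\partial\gamma_{+}/\partial z_{0}=-(\gamma_{+}-b)e^{L_{1}}$. Hence
\begin{equation}
d\gamma\,\frac{dw}{w}
=\frac{(\gamma_{+}-\gamma_{-})\,d\gamma_{-}d\gamma_{+}}
{(b-\gamma_{-})(\gamma_{+}-b)}
=(\gamma_{+}-\gamma_{-})\,e^{L_{1}-M}\,\frac{dy_{0}\,dz_{0}}{y_{0}z_{0}}.
\label{jac1}
\end{equation}

Second, at fixed $(y_{0},z_{0})$, we replace $(h,\tilde h)$ by $(k,\tilde k)$.
The ratio $g$ solves Eq.~(\ref{ric2}) with $j=\phi/z_{0}$, and it is finite
precisely when $z>0$ on $[0,1]$. Thus Eq.~(\ref{gir}) applies. In the new
variables
\begin{equation}
z=z_{0}e^{\tilde k},\qquad \dot y=\dot k\,y+\phi-y^{2}/z .
\label{logistic}
\end{equation}
This equation always has a finite positive solution, so $(k,\tilde k)$ is
unrestricted.

Third, at fixed $(k,\tilde k)$, we replace $z_{0}$ by
$v=\ell_{\tilde k}(\phi)/(bcz_{0})$, and $y_{0}$ by $\gamma$. Equation
(\ref{logistic}) gives $y_{1}=y_{0}e^{k_{1}+M-L_{1}}$, and its variational
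equation gives $\partial\ln y_{1}/\partial\ln y_{0}=e^{-M-L_{1}}$. Together with
Eq.~(\ref{gpm}), these imply
\begin{equation}
\gamma=e^{k_{1}}(by_{0}-\phi_{1})\left(\frac1{y_{1}}+\frac1{bz_{0}}\right),
\qquad
y_{0}\frac{\partial\gamma}{\partial y_{0}}=(\gamma_{+}-\gamma_{-})\,e^{-M}>0 .
\label{jac2}
\end{equation}
So $\gamma$ increases from $0$ to $\infty$ as $y_{0}$ increases from
$\phi_{1}/b$ to $\infty$.

The Jacobian in Eq.~(\ref{jac2}) is exactly the factor in Eq.~(\ref{jac1}) times
the factor $e^{-L_{1}}$ in Eq.~(\ref{gir}). The remaining exponents combine
according to
\begin{align}
\gamma_{-}e^{-h_{1}}+\gamma_{+}e^{-\tilde h_{1}}-g_{1}+g_{0}
+\int_{0}^{1}\frac{\phi}{z}
&=\frac{by_{0}-\phi_{1}}{y_{1}}+\frac{bz_{0}}{z_{1}}+\frac{y_{0}}{z_{0}}
+\int_{0}^{1}\frac{\phi}{z}\nonumber\\
&=\gamma e^{-k_{1}}+be^{-\tilde k_{1}}+cv .
\end{align}
We have therefore constructed a bijection that leaves $\gamma$ unchanged, and
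under which
\begin{gather}
d\gamma\,\frac{dw}{w}\,m_{\gamma_{-}}(dh)\,m_{\gamma_{+}}(d\tilde h)
=d\gamma\,\frac{e^{-v}dv}{v}\,m_{\gamma}(dk)\,m_{b}(d\tilde k),
\label{wr1}\\
z=\frac{T_{\gamma_{+},\tilde h}T_{\gamma_{-},h}\phi}{bcw}
=\frac{T_{b,\tilde k}\phi}{bcv}.
\label{wr2}
\end{gather}
The last expression does not contain $k$. Integration over $k$ is what produces
the factor $Z(\gamma)$ in Eq.~(\ref{main}).

We now use these identities to prove (I). Call a measurable function $f$ on
$\mathcal C$ admissible of degree $-s$ if $f(v\phi)=v^{-s}f(\phi)$ for $v>0$ and
$|f(\phi)|\le Ce^{C\|\ln\phi\|}$. Each $R_{\gamma}$ preserves this class, since
$\|\ln T_{\gamma,h}\phi\|\le\|\ln\phi\|+2\|h\|+\ln(1+b+\gamma)$. For admissible
$f$,
\begin{equation}
R_{b}f(\phi)=\int\ell_{h}(\phi)^{-s}f(e^{h})\,m_{b}(dh).
\label{Rb}
\end{equation}
The kernel $\ell_{h}(e^{k})^{-s}$ defines a Hilbert-Schmidt operator on
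$L^{2}(m_{b})$. It is entire in $s$, and strictly positive for real $s$. By
Jentzsch's theorem \cite{Schaefer}, for real $s$ it has a positive, algebraically
simple eigenvalue that exceeds all others in modulus. Its right and left
eigenfunctions $F_{s}(e^{h})$ and $G_{s}(h)$ are positive. The eigenvalue and its
projector are analytic in $s$ near the real axis \cite{Kato}. They are jointly
analytic in $s$ and $a$, because a change of $a$ multiplies $P$ by the
exponential of an affine function of $h_{1}$.

Extend $F_{s}$ to $\mathcal C$ by Eq.~(\ref{Rb}). For real $s$, the ratio
$F_{s}/\ell^{-s}$ lies between two positive constants. For $s>0$, $F_{s}$ is
strictly decreasing in $\phi$. Put $\nu_{s}(f)=\int f(e^{h})G_{s}(h)m_{b}(dh)$,
normalized by $\nu_{s}(F_{s})=1$. Divided by the $n$th power of the eigenvalue,
$R_{b}^{n}f$ tends to $\nu_{s}(f)F_{s}$ in $L^{2}(m_{b})$. By Eq.~(\ref{Rb}) the
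convergence also holds pointwise, with a bound $Ce^{C\|\ln\phi\|}$ independent of
$n$. Equation (\ref{comm}) then gives
$\nu_{s}(f)R_{\gamma}F_{s}=\nu_{s}(R_{\gamma}f)F_{s}$. It follows that
\begin{equation}
R_{\gamma}F_{s}=\rho_{s}(\gamma)F_{s},\qquad
\nu_{s}R_{\gamma}=\rho_{s}(\gamma)\nu_{s},
\label{eig}
\end{equation}
with $\rho_{s}(\gamma)=\nu_{s}(R_{\gamma}F_{s})>0$. We take this as the definition
of $\rho_{s}$, and show that it is the function described in (I).

Apply the second relation in Eq.~(\ref{eig}) to $E_{s}(\phi)=\phi_{1}^{-s}$. The
end value $T_{\gamma,h}\phi(1)=e^{h_{1}}\ell_{h}(\phi)$ does not depend on
$\gamma$. Hence
\begin{equation}
\frac{\rho_{s}(\gamma)}{\rho_{s}(b)}
=\frac{\int G_{s}(h)\,e^{-sh_{1}}\,m_{\gamma}(dh)}{\nu_{s}(E_{s})}
=\frac{\nu_{s}\big(E_{s}\,e^{-(\gamma-b)\eta/c}\big)}{\nu_{s}(E_{s})},
\qquad\eta=\frac{\phi_{0}}{\phi_{1}}.
\label{lap}
\end{equation}
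The eigenvalue equation gives $|G_{s}(h)|\le Ce^{C\|h\|}$, locally uniformly for
$s$ near the real axis. So $\rho_{s}(\gamma)$ is analytic in $s$ there. Locally
uniformly in $s$, it has bounded derivatives in $\gamma\ge0$ and decays faster
than any power of $\gamma$.

For $s>0$, integrate $F_{s}(z)$ against the two sides of Eq.~(\ref{wr1}), using
Eqs.~(\ref{wr2}) and (\ref{eig}). After division by $(bc)^{s}F_{s}(\phi)$ the
result is Eq.~(\ref{main}), for almost every $\gamma$ and then for all
$\gamma\ge0$ by continuity. The bracket in Eq.~(\ref{rec}) is $O(\sqrt w)$ at
small $w$ and decays rapidly at large $w$. Both sides of that equation are thus
analytic near $s=0$, and the Taylor coefficients of $\rho_{s}$ are those
generated by the recursion. Mittag-Leffler summation recovers a function from its
Taylor series along any ray on which it continues analytically \cite{Hardy}. This
gives Eq.~(\ref{ML}).

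Finally, for the linearized equation
$\langle x(t+1)^{-s}|X_{t}\rangle=R_{0}E_{s}(X_{t})$. This lies between positive
multiples of $\ell(X_{t})^{-s}$, and hence of $F_{s}(X_{t})$. Since
$\langle F_{s}(X_{t+1})\rangle=\rho_{s}(0)\langle F_{s}(X_{t})\rangle$,
Eq.~(\ref{Omega}) follows. This proves (I).

We turn next to (III). The process $\ln x$ has additive noise, and its drift is
bounded on each continuous path over a finite time. Girsanov's theorem therefore
gives the following irreducibility property, for both the linearized and the full
equation. For every $X_{0}\in\mathcal C$, the law of $X_{2}$ is equivalent to the
image $\omega$ of $du\,P(dh)$ under $(u,h)\mapsto e^{u+h}$. By Doob's theorem
\cite{DZ}, a Markov chain whose two step transition laws are all equivalent has
at most one invariant probability. If there is one, the chain converges to it
from every point.

Apply this to the kernel $\psi\mapsto R_{0}(F_{s}\psi)/[\rho_{s}(0)F_{s}]$ on the
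shapes $\phi/\phi_{1}$. If $U_{t}$ is the semigroup of the linearized equation,
then $\psi\mapsto\nu_{s}(U_{t}(F_{s}\psi))$ is a finite invariant measure for
each $t$. Hence $\nu_{s}U_{t}$ is a multiple of $\nu_{s}$, and the semigroup
property gives $\nu_{s}U_{t}=e^{\Omega(s)t}\nu_{s}$. By It\^o's formula the drift
of $x^{-s}$ is $s(Ds-a-b\eta)x^{-s}$. Averaging it with Eq.~(\ref{lap}), we
obtain
\begin{equation}
\Omega(s)=s\left[Ds-a+cb\,\partial_{\gamma}\ln\rho_{s}(\gamma)\big|_{\gamma=b}
\right].
\label{ito}
\end{equation}
Thus $\Omega'(0)=-\lambda$ and
$\Sigma=c+2cb\,\partial_{\gamma}(\rho^{(1)}/Z)|_{\gamma=b}$.

The product $Z(\gamma_{-})Z(\gamma_{+})$ is symmetric in $\gamma_{\pm}$, and hence
analytic in $(\gamma,w)$ near $(b,0)$. We may therefore differentiate under the
integral in Eq.~(\ref{first}). At $\gamma=b$ write $\gamma_{\pm}=be^{\pm q}$. Then
$dw/w=\coth(q/2)\,dq$ and
$b\,\partial_{\gamma}\ln\gamma_{\pm}=[1\mp\tanh(q/2)]/2$. With
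$\lambda_{\pm}=\lambda(be^{\pm q})$ and $W(q)=Z(be^{q})Z(be^{-q})/Z(b)^{2}$,
\begin{equation}
\Sigma=c+\int_{0}^{\infty}dq\,W(q)\left[(\lambda_{+}+\lambda_{-}-2\lambda)
\coth\frac q2-(\lambda_{+}-\lambda_{-})\right].
\end{equation}
Since $cW'=-(\lambda_{+}-\lambda_{-})W$, the last term cancels the first. This
leaves the integral in Eq.~(\ref{Sigma}).

To see that $\Sigma>0$, note that the functions of $s$ in Eq.~(\ref{Omega}) are
convex. Their derivatives at $s=0$ therefore converge, and
$\lambda=\lim t^{-1}\langle\ln x(t)\rangle$. The linear solution is a polynomial
in $b$ with nonnegative coefficients, so $\lambda(b)$ is convex in $\ln b$. It is
not affine in $\ln b$, because $\lambda(b)>a=\lambda(0)$. The integrand in
Eq.~(\ref{Sigma}) is thus nonnegative and not identically zero.

An integration by parts in Eq.~(\ref{Z}) shows that $\lambda$ is the mean of $u$
under the normalized integrand of $Z(b)$. Hence
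$\partial\lambda/\partial a=V/c>0$. Changing $a$ tilts this distribution by an
exponential in $u$, so $\lambda\to\pm\infty$ as $a\to\pm\infty$. This gives the
unique zero $a_{c}$. Next, for $\phi(r)=e^{-r}$ and $h(r)=-(1+be)r$ one has
$T_{0,h}\phi=\phi/e$. By continuity $T_{0,h}\phi\le e^{-1/2}\phi$ with positive
probability, and Eq.~(\ref{eig}) gives $\Omega(s)\ge s/2-C$ for $s>0$. So if
$\lambda>0$, the convex function $\Omega$ has exactly one positive zero $\kappa$.
It is negative on $(0,\kappa)$, and $\Omega'(\kappa)>0$. The implicit function
theorem for $\Omega(s)/s$ now yields the analyticity of $\kappa$ and
Eq.~(\ref{slope}), with $\alpha=\kappa-1$.

It remains to prove (II), which concerns the nonlinear equation. In all cases
$|x(t)|$ is bounded by a positive solution of the linearized equation. If
$\lambda<0$, then $\Omega(s)<0$ for small negative $s$, and so $x(t)\to0$ in
probability. Assume from now on that $\lambda>0$.

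Let $S$ be the transition operator of Eq.~(\ref{model}) over one delay time, and
let $y$ now denote the segment that follows $\phi\in\mathcal C$. Then
$0<y\le T_{0,h}\phi$, and the upper bound is strict for $r>0$. Also
$d(e^{2h}y^{-2})/dr\le2e^{2h}$, which implies
\begin{equation}
\min(1,y(r))\le K\,y(r')\quad\text{for }r\le r',\qquad K=2e^{2\|h\|}.
\label{low}
\end{equation}

We compare $S$ with $R_{0}$ as follows. Suppose that $\mu$ and $\mu'$ are the laws
of two segments with the same starting value, whose logarithms have drifts that
differ by $\Delta$. The inequalities of Schwarz and Pinsker, together with
Girsanov's formula for the relative entropy, give
\begin{equation}
\Big|\int f\,d(\mu-\mu')\Big|^{2}\le\|\mu-\mu'\|_{\rm TV}\int|f|^{2}d(\mu+\mu'),
\qquad
\|\mu-\mu'\|_{\rm TV}^{2}\le\frac1c\Big\langle\int_{0}^{1}\Delta^{2}
\Big\rangle_{\mu}.
\label{pinsker}
\end{equation}
Let $\mathcal B$ be the Banach space of bounded measurable functions $\psi$ of the
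shape $\phi/\phi_{1}$, and let $\sigma={\rm Re}\,s>0$. For $S$ and $R_{0}$ we have
$\Delta=y^{2}\le Ce^{4\|h\|}\|\phi\|^{2}$. Using Eq.~(\ref{low}) to bound
$y_{1}^{-2\sigma}$, we get
\begin{equation}
|(S-R_{0})(E_{s}\psi)(\phi)|\le C\|\psi\|\,(1+\phi_{1}^{-\sigma})
\min(1,\|\phi\|),
\label{pert}
\end{equation}
locally uniformly in $s$. If $\phi=X_{n}$, $n\ge1$, is itself a segment of a
solution, Eq.~(\ref{low}) applies to it as well. Then
\begin{equation}
|(S-R_{0})(E_{s}\psi)(X_{n})|\le C\|\psi\|
\left[1+K_{n}\,x(n)^{-\max(\sigma-1,0)}\right],
\label{gain}
\end{equation}
where $K_{n}$ has the law of $K$. The difference between the two dynamics thus
gains one power of $x$.

This gain controls the negative moments. Start from any point of $\mathcal C$, and
let $s_{*}\ge0$ be the supremum of the $s$ for which $\langle x(n)^{-s}\rangle$ is
bounded in $n$. Take $0<s<\min(\kappa,s_{*}+1)$. Since
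$F_{s}/E_{s}\in\mathcal B$, Eq.~(\ref{gain}) and H\"older's inequality give
\begin{equation}
\langle F_{s}(X_{n+1})\rangle\le e^{\Omega(s)}\langle F_{s}(X_{n})\rangle+C,
\qquad \Omega(s)<0 .
\end{equation}
Hence $\langle\|X_{n}\|^{-s}\rangle$ is bounded. By Eq.~(\ref{low}) and H\"older's
inequality, so is $\langle x(n)^{-s'}\rangle$ for $0<s'<s$. Therefore
$s_{*}\ge\min(\kappa,s_{*}+1)$, that is, $s_{*}\ge\kappa$.

The second moment $Q(t)=\langle x(t)^{2}\rangle$ is bounded too, because
$\dot Q(t)\le CQ(t)+CQ(t-1)-2Q(t)^{2}$. With Eq.~(\ref{low}) and
$\|y\|\le e^{2\|h\|}\ell(\phi)$, it follows that $\|\ln X_{n}\|$ is bounded in
probability. So is the drift of $\ln x$ on each delay interval, and the laws of
$\ln X_{n}$ are tight. As $S$ preserves continuity, the Krylov-Bogoliubov theorem
gives an invariant probability on $\mathcal C$. It is unique and attracting by
Doob's theorem, and uniqueness makes it invariant in continuous time as well.
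Averages refer to this state for the rest of the proof. By Fatou's lemma,
$\langle x^{-s}\rangle<\infty$ for $0<s<\kappa$.

Solutions that change sign add no stationary states. A solution with a nonzero
initial function cannot vanish on all of $[0,1]$, because $b\ne0$. From a time at
which $x\ne0$, the path $\dot h=x^{2}-bx(t-1)/x$ keeps $x$ constant. By continuity
in $h$, the solution therefore enters the absorbing set
$\mathcal C\cup(-\mathcal C)$ by time $2$ with positive probability. A stationary
state must then be carried by this set and by $x=0$.

We can now locate the first singularity of the Mellin transform of $p$. Define the
operator $\mathcal R_{s}\psi=R_{0}(E_{s}\psi)/E_{s}$ on $\mathcal B$. It is
bounded and analytic for $\sigma>0$, since $T_{0,h}\phi\ge\phi_{1}e^{h}$.
Stationarity gives
\begin{equation}
\langle E_{s}(1-\mathcal R_{s})\psi\rangle=J_{s}(\psi)\equiv
\langle(S-R_{0})(E_{s}\psi)\rangle,\qquad0<\sigma<\kappa .
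\label{mellin}
\end{equation}
By Eq.~(\ref{gain}), the functional $J_{s}$ is bounded and analytic in the wider
strip $0<\sigma<\kappa+1$.

To invert $1-\mathcal R_{s}$, we show that $\mathcal R_{s}^{2}$ is compact. For two
shapes $\phi$ and $\phi'$, apply Eq.~(\ref{pinsker}) to the linearized equation,
for which $|\Delta|\le b|\phi-\phi'|e^{-h}$. This gives
\begin{equation}
|\mathcal R_{s}\psi(\phi)-\mathcal R_{s}\psi(\phi')|
\le C\|\psi\|\,\|\phi-\phi'\|_{L^{2}}^{1/2}.
\end{equation}
The shape of $T_{0,h}\phi$ is $e^{h-h_{1}}$ times a nondecreasing function with
values in $[0,1]$. For $h$ in a compact set, these shapes lie in a totally bounded
subset of $L^{2}$ that does not depend on $\phi$. Restricting the outer average in
$\mathcal R_{s}^{2}$ to such $h$ gives a compact operator, by the Arzel\`a-Ascoli
theorem. The norm of the remainder is at most $C\int e^{-\sigma h_{1}}P(dh)$, taken
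over the omitted $h$, and can be made arbitrarily small. Hence
$\mathcal R_{s}^{2}$ is compact, and $1-\mathcal R_{s}$ is invertible whenever it is
injective.

Suppose then that $f=E_{s}\psi$ satisfies $R_{0}f=f$, with $0<\sigma\le\kappa$.
Integrate the inequality $|f|\le R_{0}^{2}|f|$ against $\nu_{\sigma}$. If
$\sigma<\kappa$, we find that $f=0$ almost everywhere with respect to $\omega$, so
that $f=R_{0}^{2}f=0$. If $\sigma=\kappa$, equality must hold at some point. By
irreducibility, $f$ then has a constant phase almost everywhere. As
$f(v\phi)=v^{-s}f(\phi)$, this forces $f=0$ unless $s=\kappa$. For $s=\kappa$, the
same argument applied to $f-\nu_{\kappa}(f)F_{\kappa}$ shows that $f$ is a multiple
of $F_{\kappa}$. There is no Jordan block, because $\nu_{\kappa}(F_{\kappa})\ne0$.

Thus $1$ is a simple isolated eigenvalue of $\mathcal R_{\kappa}$, and by
Eq.~(\ref{eig}) it continues to $e^{\Omega(s)}$. Equation (\ref{mellin}) gives
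$\langle E_{s}\psi\rangle=J_{s}((1-\mathcal R_{s})^{-1}\psi)$. This function
continues analytically across the line $\sigma=\kappa$, except for the pole term
\begin{equation}
\frac{H(\psi)}{\kappa-s},\qquad
H(\psi)=\frac{\langle(S-R_{0})F_{\kappa}\rangle}{\Omega'(\kappa)}\,
\nu_{\kappa}(E_{\kappa}\psi).
\end{equation}
Here $H(1)>0$, since $F_{\kappa}$ is strictly decreasing and the cubic term lowers
the solution. For $\psi\ge0$, the Wiener-Ikehara theorem \cite{Korevaar} in the
variable $-\ln x$ gives
$\epsilon\,\langle x^{-\kappa-1}\psi;\,\epsilon<x\le1\rangle\to H(\psi)$. An
integration by parts turns this into
\begin{equation}
\epsilon^{-\kappa}\langle\psi;\,x\le\epsilon\rangle\to H(\psi)/\kappa,
\qquad\epsilon\downarrow0 .
\label{ike}
\end{equation}
With $\psi=e^{-w\eta}$ and Eq.~(\ref{lap}), this proves the first limit in
Eq.~(\ref{cond}).

To pass to the density, note that the drift $a+b\eta-x^{2}$ of $\ln x$ is
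integrable, because $\eta\le K\max(1,x(t-1))$. The stationary Fokker-Planck
equation for $\ln x$ holds in the sense of distributions. Integrating it twice
shows that a continuous density exists, and that
\begin{equation}
D\,\epsilon\,p(\epsilon)=\langle a+b\eta-x^{2};\,x\le\epsilon\rangle .
\label{flux}
\end{equation}
The two integration constants vanish because the total probability is finite.
Since $b\eta>0$, Eq.~(\ref{flux}) implies that $x^{1-a/D}e^{x^{2}/2D}p(x)$ is
nondecreasing. For small $\epsilon$ and $\delta$, therefore,
\begin{equation}
e^{-C\delta}\,{\rm Prob}(\epsilon e^{-\delta}<x\le\epsilon)\le
\delta\,\epsilon\,p(\epsilon)\le
e^{C\delta}\,{\rm Prob}(\epsilon<x\le\epsilon e^{\delta}).
\end{equation}
Insert Eq.~(\ref{ike}), and let first $\epsilon$ and then $\delta$ tend to zero.
The result is $\epsilon^{1-\kappa}p(\epsilon)\to H(1)$, which is Eq.~(\ref{tail}).
The second limit in Eq.~(\ref{cond}) then follows from Eq.~(\ref{flux}). This
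completes the proof.

We finally compare with earlier results. Continued to $s=-1$, the left hand side
of Eq.~(\ref{main}) becomes
$-\partial_{w}[\rho_{-1}(\gamma_{-})\rho_{-1}(\gamma_{+})]$ at $w=0$. The equation
then reads $c(\gamma\rho_{-1}'+\theta\rho_{-1})=(b-\gamma)Z$, with
$\theta=-b\rho_{-1}'(b)/\rho_{-1}(b)$. Integration against $\gamma^{\theta-1}$
gives $b=c\theta e^{a+D+c\theta}$, while $\gamma=0$ gives
$\rho_{-1}(0)=b/(c\theta)$. Hence $\Omega(-1)=a+D+be^{-\Omega(-1)}$, which is the
known characteristic equation for $\langle x\rangle$ \cite{MN}.

For $D\to0$, Laplace's method gives $a_{c}=-b-bD/(1+b)+O(D^{2})$, together with
$V\simeq c/(1+b)$ and $\Sigma\simeq c/(1+b)^{2}$. The slope in Eq.~(\ref{slope}) is
then $(1+b)/D$ to leading order. These are the threshold and the slope of
Eq.~(\ref{empirical}), which accounts for its success near threshold in
\cite{LV,GLV} although the delay there was not small.

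Far from threshold, however, Eq.~(\ref{empirical}) cannot hold. For $\beta>0$ let
$Y=\ln x(t)+\beta\int_{t-1}^{t}\ln x$. In the linearized equation the drift of $Y$
is $a+b\eta-\beta\ln\eta\ge a_{\beta}\equiv a+\beta-\beta\ln(\beta/b)$. With
$\kappa'=\kappa/(1+\beta)$, the function $f=e^{-\kappa'Y}$ is admissible of degree
$-\kappa$, and $R_{0}f\le\exp(D\kappa'^{2}-a_{\beta}\kappa')f$. Integrating against
$\nu_{\kappa}$, we obtain
\begin{equation}
D(\alpha+1)\ge\sup_{\beta>0}\,(1+\beta)\left[a+\beta-\beta\ln(\beta/b)\right].
\end{equation}
The choice $\beta=\sqrt a$ shows that $\alpha$ grows faster than linearly in $a$.

In summary, for positive feedback of any strength and delay, the stationary
distribution above threshold is an exact power law at small $x$. Its exponent is
fixed by the condition $\rho_{\alpha+1}(0)=1$ on the solution of Eq.~(\ref{main}).
The same solution gives the conditional distribution of the delayed variable at
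small $x$, and the growth rate of every real moment of the linearized equation.
Two limitations remain. The relevant solution of Eq.~(\ref{main}) is selected by
analyticity in $s$, and we do not claim that it is the only solution at a fixed
$s$. Also, the proof uses $b>0$ throughout, so the exponent for negative feedback,
including the Hopf branch, is not determined here.

\end{document}
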